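\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{introteo}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[A Complete Numerical Criterion]{A Complete Numerical Criterion for
Very Ampleness on Projective Bundles over an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Very ample, $k$-very ample and $k$-jet ample divisors are characterized
numerically on every projective bundle over an elliptic curve. The condition
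extends to a sufficient one over curves of any genus. In positive genus it is
the best possible for each Harder--Narasimhan type.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $r\ge2$ on a smooth complex projective curve
$C$ of genus $g$, and let $D\equiv aT+bf$ be a divisor on $X=\PP(E)$ (see
section \ref{notation} for notation). When $a\ge 1$, the single number
$\nu=b+a\mu^-(E)$ decides whether $D$ is ample: by Miyaoka's criterion
\cite{Mi} this happens exactly when $\nu>0$. Butler \cite{Bu} proved that $D$ is
normally generated and very ample if $\nu>2g$. Over an elliptic curve this leaves
the range $0<\nu\le2$.

In that range Gushel \cite{Gu} settled the case $a=1$ with $E$ indecomposable,
and Biancofiore and Livorni the case of indecomposable bundles of rank $2$ and odd
degree (see \cite[Theorem 3.1]{ABB}). Alzati, Bertolini and Besana \cite{ABB} took
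up the general problem. Their main theorem concerns rank $3$. It gives a necessary
and sufficient condition when $\mu^-(E)$ is an integer, and sufficient conditions
otherwise. In rank $r\ge4$ they obtain mostly sufficient conditions. The present
work solves the problem for all $E$ and all $D$, and for embeddings of every order.
Special cases of it overlap with the study of higher order embeddings of ruled
surfaces in \cite{BS1}, and with the study of linear systems on symmetric products
of an elliptic curve in \cite{CC}.

The closest recent work is due to Dao \cite{Da}, who builds on \cite{CKMS} to prove
Fujita's very ampleness conjecture for projective bundles over curves. It is shown
there that if $\nu>2g-1$ and $D$ is not very ample, then $E$ has a quotient $Q$ with
$b+a\mu^-(Q)\le 2g-1+\frac1{\rk Q}$. Quotients of $E$ are the obstructions here as
well, but no lower bound on $\nu$ is assumed.

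The technique is the following. As in \cite{Da}, Serre duality reduces the
separation of a finite scheme $Z\subset X$ to the positivity of the subsheaf of
$S^aE$ consisting of the forms which vanish on $Z$. On a cyclic cover of $C$ of degree
$a$, this subsheaf turns out to contain the $a$-th symmetric power of a subsheaf of
the pull-back of $E$, whose colength is at most the length of $Z$. Thus each point of
$Z$ lowers the degree of $E$ by only $\frac1a$. The use of a ramified cover to
perform fractional modifications comes from the theory of parabolic bundles (see
\cite{Bi}). For the converse, curves of small degree are produced from direct
images of line bundles under \'etale covers, a classical source of semistable bundles
(see \cite{Od}).

Section 2 fixes notation and collects known and preliminary results. Section 3
deals with curves of any genus, section 4 with elliptic curves, and section 5 makes
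the case of rank $3$ explicit. The main result is:

\begin{introteo}\label{main}
Let $E$ be any vector bundle of rank $r\ge2$ on an elliptic curve, let
$D\equiv aT+bf$ be a divisor on $X=\PP(E)$ and let $k\ge1$. The following are
equivalent:
\begin{itemize}
\item[(a)] $D$ is $k$-jet ample;
\item[(b)] $D$ is $k$-very ample;
\item[(c)] $a\ge k$, and $D\Gamma\ge k+2$ for every smooth elliptic curve
$\Gamma\subset X$;
\item[(d)] $a\ge k$, and $a\lceil n\mu^-(E)\rceil+bn\ge k+2$ for $n=1,\dots,r$.
\end{itemize}
In particular $D$ is very ample if and only if $a\ge1$ and
$$a\lceil n\mu^-(E)\rceil+bn\ge3\qquad\text{for } n=1,\dots,r.$$
\end{introteo}

For $g\ge2$ very ampleness is no longer a numerical property, even on $C$ itself.
One can still ask for the best sufficient condition in terms of the numerical data
of $E$ and $D$. It is given by parts (b) and (c) below.

\begin{introteo}\label{anygenus}
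Let $E$ be a vector bundle of rank $r\ge2$ on a curve $C$ of genus $g$. Let
$k\ge0$, and let $D\sim a\cT+\pi^*B$ with $\deg B=b$ and $a\ge\max\{k,1\}$.
\begin{itemize}
\item[(a)] If $a\deg Q+(b-2g+2)\rk Q\ge k+2$ for every quotient bundle $Q$ of $E$,
then $D$ is $k$-very ample. If moreover $a>k$, it is $k$-jet ample.
\item[(b)] If $a\lceil n\mu^-(E)\rceil+(b-2g+2)n\ge k+2$ for $n=1,\dots,r$, then $D$
is $k$-jet ample.
\item[(c)] If $g\ge1$ and one of the inequalities in {\rm(b)} fails, there is a bundle
$E'$ on $C$, of the same Harder--Narasimhan type as $E$, such that $a\cT+\pi^*B$ is
not $k$-very ample on $\PP(E')$.
\end{itemize}
\end{introteo}

Theorem \ref{main} decides all the cases left open in \cite{ABB}; for rank $3$ see
Theorem \ref{rank3}. Some of the very ample divisors it describes are not normally
generated (Remark \ref{notnormal}), so it could not be obtained by sharpening
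Butler's theorem on normal generation. Theorem \ref{anygenus} contains the main
theorem of \cite{Da} and extends it to jets of any order (Corollary \ref{fujita}).

\section{General Results and Preliminaries}

\subsection{Notation}\label{notation}
The ground field is $\CC$, and base curves and their covers are smooth, connected and
projective. A \emph{quotient bundle} of a vector bundle $V$ is a nonzero locally free
quotient, possibly $V$ itself. The slope of $V$ is $\mu(V)=\deg V/\rk V$, and
$\mu^-(V)$ is the least slope of a quotient bundle. It is attained by the last
quotient of the Harder--Narasimhan filtration. The \emph{Harder--Narasimhan type} of
$V$ is the list of ranks and degrees of the successive quotients of this filtration.

The following notation is fixed throughout:
\begin{itemize}
\item[] $\pi:X=\PP(E)\to C$, the bundle of one-dimensional quotients of $E$;
\item[] $\cT=\cO_{\PP(E)}(1)$, with numerical class $T$, and $f$, the class of a fibre;
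\item[] $D\sim a\cT+\pi^*B$, with $B\in\Pic(C)$ of degree $b$, so that $D\equiv aT+bf$;
\item[] $B_0=B\otimes K_C^{-1}$, of degree $\beta=b-2g+2$;
\item[] $\lambda(n)=a\lceil n\mu^-(E)\rceil+\beta n$ for $n\ge1$;
\item[] $\delta(D)=\min\{\lambda(1),\dots,\lambda(r)\}$.
\end{itemize}

A line bundle $L$ on a smooth variety \emph{separates} a finite subscheme $Z$ if
$H^0(L)\to H^0(L_{|Z})$ is onto. For distinct points $x_i$, the scheme with ideal
$\fm_{x_1}^{k_1}\cdots\fm_{x_s}^{k_s}$ is denoted by $k_1x_1+\dots+k_sx_s$. Then $L$ is
\begin{itemize}
\item[] \emph{$k$-very ample} if it separates every subscheme of length $k+1$;
\item[] \emph{$k$-jet ample} if it separates every $\sum k_ix_i$ with $\sum k_i=k+1$.
\end{itemize}
A finite scheme having length $k_i$ at $x_i$ is contained in $\sum k_ix_i$, so the
second property implies the first. The first is inherited by subvarieties. It means
global generation for $k=0$ and very ampleness for $k=1$.

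\subsection{General Results}
The following known results will be used.

\begin{Thm}[see \cite{Mi}, \cite{Bu}]\label{slopes}
Let $V$ be a vector bundle and $L$ a line bundle on a curve, and let $a\ge1$. Then
$\mu^-(S^aV\otimes L)=a\mu^-(V)+\deg L$. A divisor $aT+bf$ on $\PP(E)$ is ample if and
only if $a>0$ and $b+a\mu^-(E)>0$.
\end{Thm}

\begin{Thm}[Atiyah \cite{At}, see also \cite{Tu}]\label{atiyah}
A stable bundle on an elliptic curve has coprime rank and degree. Two stable bundles
of the same rank and degree differ by tensor product with a line bundle of degree $0$.
\end{Thm}

\begin{Lem}[see \cite{BS2}]\label{veronese}
For $a\ge1$ the line bundle $\cO_{\PP^{r-1}}(a)$ is $a$-jet ample.
\end{Lem}

\subsection{Preliminaries}
Throughout this subsection and section 3 it is assumed that $a\ge1$.

\begin{Lem}\label{period}
If $\delta(D)\ge1$, then $am+\beta n\ge\delta(D)$ for all integers $n\ge1$ and
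$m\ge n\mu^-(E)$. In particular $a\deg Q+\beta\rk Q\ge\delta(D)$ for every quotient
bundle $Q$ of $E$.
\end{Lem}
\begin{proof}
The denominator $r_0$ of $\mu^-(E)$ is at most $r$, and
$\lambda(n+r_0)=\lambda(n)+\lambda(r_0)>\lambda(n)$. Hence
$am+\beta n\ge\lambda(n)\ge\delta(D)$ for all $n\ge1$.
\end{proof}

For a finite subscheme $Z\subset X$ put
$$U_Z=\pi_*(\mathcal{I}_Z\otimes\cO_X(a\cT))\subset S^aE.$$
It is a vector bundle, equal to $S^aE$ outside $\pi(Z)$.

\begin{Lem}\label{reduction}
Let $Z$ be contained in a scheme $\sum k_ix_i$ with $\sum k_i\le a+1$. If
$\Hom(U_Z\otimes B_0,\cO_C)=0$, then $D$ separates $Z$.
\end{Lem}
\begin{proof}
Consider the sequence
$$0\to U_Z\otimes B\to S^aE\otimes B\to\pi_*(D_{|Z})\to0.$$
Only its exactness on the right needs proof. By Nakayama's lemma this can be checked
after tensoring with the residue field of each $P\in C$. Since $Z$ is finite, the map
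then becomes the restriction of forms of degree $a$ on $\pi^{-1}(P)=\PP^{r-1}$ to the
scheme $Z\cap\pi^{-1}(P)$, which is onto by Lemma \ref{veronese}. By Serre duality the
hypothesis means that $H^1(C,U_Z\otimes B)=0$, and the Lemma follows.
\end{proof}

The next two lemmas serve for the necessary conditions. The first is well known.

\begin{Lem}\label{etale}
Let $g\ge1$ and $n\ge1$. There is a connected cyclic \'etale cover $p:\Gamma\to C$ of
degree $n$. If $M\in\Pic(\Gamma)$ has degree $m$, then $p_*M$ is semistable of rank $n$
and degree $m$. Any surjection $E\to p_*M$ gives an embedding $\Gamma\subset\PP(E)$
over $C$ with $\cT_{|\Gamma}=M$.
\end{Lem}
\begin{proof}
The cover exists because $\pi_1(C)$ surjects onto $\mathbb{Z}/n$. The bundle $p^*p_*M$
is the direct sum of the $n$ Galois conjugates of $M$, so it is semistable of degree
$nm$. Hence $p_*M$ is semistable of degree $m$. The surjection $p^*p_*M\to M$ defines a
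map $\Gamma\to\PP(p_*M)\subset\PP(E)$ over $C$. It is unramified because $p$ is. It is
injective because it sends each fibre of $p$ to $n$ linearly independent points.
\end{proof}

\begin{Lem}\label{farey}
Let $g\ge1$, $k\ge0$, and let $\mu=d_0/r_0$ be a fraction in lowest terms, $r_0\ge1$.
Assume that $am+\beta n\le k+1$ for some integers $n\ge1$ and $m\ge n\mu$. Then there
are coprime integers $n_0\ge1$ and $m_0$ such that
\begin{itemize}
\item[i)] $am_0+\beta n_0\le k+1$;
\item[ii)] every stable bundle of rank $n_0$ and degree $m_0$ on $C$ is a quotient of
a stable bundle of rank $r_0$ and degree $d_0$.
\end{itemize}
\end{Lem}
\begin{proof}
The proof is by induction on $r_0$. If $ad_0+\beta r_0\le k+1$, take
$(n_0,m_0)=(r_0,d_0)$. Otherwise
$$k+1\ge am+\beta n\ge\frac n{r_0}(ad_0+\beta r_0)\ge\frac n{r_0}(k+2),$$
so $n<r_0$. In particular this cannot happen for $r_0=1$. Choose integers $r_1,d_1$
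with $0<r_1<r_0$ and $d_1r_0-d_0r_1=1$. For integers $x,y$,
\begin{equation}\label{neighbour}
0<x<r_0\ \text{ and }\ \frac yx>\mu\quad\Longrightarrow\quad\frac yx\ge\frac{d_1}{r_1}.
\end{equation}
Indeed, if this failed, both brackets in the identity
$x=r_0(d_1x-r_1y)+r_1(r_0y-d_0x)$ would be positive integers, giving $x>r_0$.

As $n<r_0$ we have $m/n\ne\mu$, so $m/n\ge d_1/r_1$ by \eqref{neighbour}. Thus the
induction hypothesis applies to $d_1/r_1$. It remains to show that every stable bundle
$F_1$ of rank $r_1$ and degree $d_1$ is a quotient of a stable bundle of rank $r_0$ and
degree $d_0$.

By Lemma \ref{etale} there is a semistable bundle $N$ of rank $r_0-r_1$ and degree
$d_0-d_1$. Then $\mu(N)<\mu$ and $\deg(F_1^*\otimes N)=-1$. Since $g\ge1$,
Riemann--Roch gives $h^1(F_1^*\otimes N)>0$, so there is a nonsplit extension
$$0\to N\to F\to F_1\to0.$$
If $F$ is not semistable, it has a stable subbundle $S$ with $\mu(S)>\mu$ and
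$\rk S<r_0$. This $S$ is not contained in $N$, and $\mu(S)\ge\mu(F_1)$ by
\eqref{neighbour}. The nonzero map $S\to F_1$ is therefore an isomorphism, and the
extension splits, a contradiction. So $F$ is semistable, and it is stable because $r_0$
and $d_0$ are coprime.
\end{proof}

\section{Genus $g$}

\subsection{Weights of finite subschemes}
Let $P\in C$, let $t$ be a local parameter at $P$, and let $e_1,\dots,e_r$ be a frame of
$E$ near $P$. The $e_j$ are also regarded as sections of $\cT$ near $\pi^{-1}(P)$. The
monomials $e^\alpha=e_1^{\alpha_1}\cdots e_r^{\alpha_r}$ with $|\alpha|=a$ form a frame
of $S^aE$.

\begin{Def}
Let $Z\subset X$ be a finite subscheme. A \emph{weighted frame} for $Z$ at $P$ is a frame
$e_1,\dots,e_r$ together with nonnegative integers $c=(c_1,\dots,c_r)$ such that
\begin{equation}\label{frame}
t^{\lfloor c\cdot\alpha/a\rfloor}\,e^\alpha\in(U_Z)_P\qquad\text{whenever }|\alpha|=a,
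\end{equation}
where $c\cdot\alpha=\sum c_j\alpha_j$. Its weight is $\sum c_j$. The \emph{weight} $w(Z)$
is the sum, over $P\in\pi(Z)$, of the least weight of a weighted frame at $P$.
\end{Def}

Condition \eqref{frame} says that the given sections vanish on the components of $Z$ over
$P$. It holds when all the $c_j$ are large, so $w(Z)$ is finite.

\begin{Lem}\label{fat}
If $Z\subset\sum k_ix_i$ and $k_i\le a$ for all $i$, then $w(Z)\le\sum k_i$.
\end{Lem}
\begin{proof}
We may assume that $x_1,\dots,x_s$ lie over one point $P$ and that $k_1\ge\dots\ge k_s$.
Let $v_i$ be a linear form on the fibre of $E$ at $P$ representing $x_i$. Let
$v_{i_1},\dots,v_{i_q}$ be those $v_i$ which are not in the span of their predecessors.
Complete them to a basis, and lift the dual basis to a frame $e_1,\dots,e_r$. Put
$c_j=k_{i_j}$ for $j\le q$ and $c_j=0$ for $j>q$. Then $\sum c_j\le\sum k_i$.

Fix $i$. The form $v_i$ is a combination of the $v_{i_j}$ with $i_j\le i$. Hence
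$c_j\ge k_i$ whenever $e_j$ does not vanish at $x_i$. If exactly $z$ of the $a$ factors of
$e^\alpha$ vanish at $x_i$, then
$$\frac{c\cdot\alpha}a\ge\frac{(a-z)k_i}a\ge k_i-z,$$
because $k_i\le a$. So $\lfloor c\cdot\alpha/a\rfloor+z\ge k_i$, and the section in
\eqref{frame} vanishes to order at least $k_i$ at $x_i$.
\end{proof}

\begin{Lem}\label{length}
If $Z$ has length $\ell\le a+1$, then $w(Z)\le\ell$.
\end{Lem}
\begin{proof}
Lemma \ref{fat} applies unless $Z$ is supported at one point $x$, $\ell=a+1$ and
$\fm_x^a\cO_Z\ne0$. In that case the $a+1$ spaces $\fm_x^i\cO_Z/\fm_x^{i+1}\cO_Z$,
$0\le i\le a$, are nonzero, hence one-dimensional. Therefore $\cO_Z=\CC[u]/(u^{a+1})$.
Choose a frame at $P=\pi(x)$ in which $e_2,\dots,e_r$ vanish at $x$, and let
$y_j\in(u)$ be the restriction of $e_j/e_1$ to $Z$, for $j\ge2$.

\smallskip\noindent{\bf Case 1.} $t_{|Z}\notin(u^2)$.

Then each $y_j$ is a polynomial in $t$. Replacing $e_j$ with $e_j-y_j(t)e_1$, we may
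assume that $e_2,\dots,e_r$ vanish on $Z$. Take $c=(a+1,0,\dots,0)$. The only section to
be checked in \eqref{frame} is $t^{a+1}e_1^a$, and it vanishes on $Z$.

\smallskip\noindent{\bf Case 2.} $t_{|Z}\in(u^2)$.

Since $(u)/(u^2)$ is one-dimensional, after a constant linear change of $e_2,\dots,e_r$ we
have $y_j\in(u^2)$ for $j\ge3$. Take $c=(a,1,0,\dots,0)$. The restriction to $Z$ of the
section in \eqref{frame} is divisible by $u$ to the power
$$2\Bigl(\alpha_1+\Bigl\lfloor\frac{\alpha_2}a\Bigr\rfloor\Bigr)+\alpha_2
+2(a-\alpha_1-\alpha_2)=2a-\alpha_2+2\Bigl\lfloor\frac{\alpha_2}a\Bigr\rfloor.$$
This is at least $a+1$ if $\alpha_2<a$, and equals $a+2$ if $\alpha_2=a$. So the
restriction is zero.
\end{proof}

The following Proposition is the main step.

\begin{Prop}\label{key}
If $a\deg Q+\beta\rk Q>w(Z)$ for every quotient bundle $Q$ of $E$, then
$\Hom(U_Z\otimes B_0,\cO_C)=0$.
\end{Prop}
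\begin{proof}
Choose a reduced divisor $R>0$ on $C$ which contains $\pi(Z)$ and has degree divisible by
$a$. An $a$-th root of $\cO_C(R)$ defines a cyclic cover $h:\tilde C\to C$ of degree $a$,
totally ramified over $R$, with $\tilde C$ smooth and connected. Let $G$ be its Galois
group.

For each $P\in\pi(Z)$ fix a weighted frame $(e,c)$ of least weight, and let $\tau$ be a
local parameter at the point $\tilde P$ over $P$. Let $\tilde E\subset h^*E$ be the
subsheaf which is generated by
$$\tau^{c_1}e_1,\ \dots,\ \tau^{c_r}e_r$$
at each such $\tilde P$, and equals $h^*E$ elsewhere. It is $G$-invariant and has colength
$w(Z)$. At $\tilde P$ the bundle $S^a\tilde E$ is generated by the sections
$\tau^{c\cdot\alpha}e^\alpha$. Since $t$ is a unit times $\tau^a$, they are multiples of
the sections in \eqref{frame}. Hence, inside $h^*S^aE$,
\begin{equation}\label{inclusion}
S^a\tilde E\subset h^*U_Z.
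\end{equation}

Let $\tilde Q=\tilde E/\tilde N$ be the last Harder--Narasimhan quotient of $\tilde E$, and
let $n$ be its rank. By uniqueness of the filtration $\tilde N$ is $G$-invariant. Galois
descent for the extension $\CC(\tilde C)/\CC(C)$ gives a subbundle $N\subset E$ such that
$h^*N$ and $\tilde N$ have the same generic fibre. Then $\tilde N=\tilde E\cap h^*N$, both
sheaves being saturated in $\tilde E$. Put $Q=E/N$. The induced map $\tilde Q\to h^*Q$ is
injective, and its cokernel is a quotient of $h^*E/\tilde E$. So
$\deg\tilde Q\ge a\deg Q-w(Z)$. By Theorem \ref{slopes},
$$\mu^-(S^a\tilde E\otimes h^*B_0)=\frac{a\deg\tilde Q}n+a\beta
\ge\frac an\bigl(a\deg Q+\beta n-w(Z)\bigr)>0.$$
Thus there is no nonzero map $S^a\tilde E\otimes h^*B_0\to\cO_{\tilde C}$, as its image
would be a line bundle of degree at most $0$. But \eqref{inclusion} is generically an
equality, so a nonzero map $U_Z\otimes B_0\to\cO_C$ would induce such a map.
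\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{anygenus}]
(a) Let $Z$ have length $k+1\le a+1$. Then $w(Z)\le k+1$ by Lemma \ref{length}, so $D$
separates $Z$ by Proposition \ref{key} and Lemma \ref{reduction}. Using Lemma \ref{fat}
instead, $D$ also separates every $\sum k_ix_i$ with $\sum k_i=k+1$ and all $k_i\le a$.
The last condition is automatic if $a>k$.

(b) By Lemma \ref{period} the hypothesis of (a) holds. In view of the proof of (a), only
the case $a=k$, $Z=(a+1)x$ remains. Let $P=\pi(x)$ and let $E_x$ be the kernel of the
evaluation $E\to\cT_{|x}$. Sections of $E_x$ vanish at $x$, so
$$S^aE_x\otimes\cO_C(-P)\subset U_Z.$$
Put $q=\lceil\mu^-(E)\rceil-1$, an integer smaller than $\mu^-(E)$. A quotient bundle of
$E_x$ of rank $n$ embeds, with colength at most $1$, in a quotient bundle $Q$ of $E$, and
$\deg Q\ge qn+1$. Hence $\mu^-(E_x)\ge q$ and
$$\mu^-(S^aE_x\otimes B_0(-P))\ge aq+\beta-1=\lambda(1)-a-1\ge1.$$
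It follows that $\Hom(U_Z\otimes B_0,\cO_C)=0$, and Lemma \ref{reduction} applies.

(c) Write $\mu^-(E)=d_0/r_0$ in lowest terms. Let $n_0,m_0$ be given by Lemma
\ref{farey}, and put $j=am_0+\beta n_0\le k+1$. Let $p:\Gamma\to C$ be as in Lemma
\ref{etale}, of degree $n_0$. Choose effective divisors $\Delta$ and $R$ on $\Gamma$ with
disjoint supports, of degrees $k+1$ and $k+1-j$. The line bundle $L=K_\Gamma(\Delta-R)$
does not separate $\Delta$, because
$$h^1(L(-\Delta))=h^0(\cO_\Gamma(R))>h^0(\cO_\Gamma(R-\Delta))=h^1(L).$$
Its degree is $n_0(2g-2)+j=am_0+bn_0$. As $\Pic^0(\Gamma)$ is divisible, there is
$M\in\Pic(\Gamma)$ of degree $m_0$ with $M^{\otimes a}\otimes p^*B=L$.

The bundle $p_*M$ is semistable with coprime rank and degree, hence stable. So it is a
quotient of a stable bundle $F$ of rank $r_0$ and degree $d_0$. Let $Q_1,\dots,Q_s$ be the
successive Harder--Narasimhan quotients of $E$, write $\rk Q_s=qr_0$, and put
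$$E'=Q_1\oplus\dots\oplus Q_{s-1}\oplus F^{\oplus q}.$$
Then $E'$ has the same type as $E$ and surjects onto $p_*M$. By Lemma \ref{etale},
$\PP(E')$ contains $\Gamma$, and $a\cT+\pi^*B$ restricts to $L$ on it. So this divisor is
not $k$-very ample.
\end{proof}

Butler's condition $b+a\mu^-(E)>2g$ gives $\lambda(n)>2n$ for all $n$, so its consequence
for very ampleness is a special case of (b). The following Corollary was proved in
\cite{CKMS} for $k=0$ and in \cite{Da} for $k=1$.

\begin{Cor}\label{fujita}
Let $L_1,\dots,L_s$ be ample divisors on $X$, with $s\ge r+k+1$ and $k\geq 0$. Then
$K_X+L_1+\dots+L_s$ is $k$-jet ample.
\end{Cor}
\begin{proof}
Let $d=\deg E$ and $L_i\equiv a_iT+b_if$, and recall that $K_X\equiv-rT+(d+2g-2)f$. Put
$a_0=a_1+\dots+a_r-r\ge0$ and $b_0=b_1+\dots+b_r+d$. By Theorem \ref{slopes},
$b_0+a_0\mu^-(E)>d-r\mu^-(E)\ge0$. The adjoint divisor has $a\ge k+1$ and, with
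$m=\lceil n\mu^-(E)\rceil$,
$$\lambda(n)=(a_0m+b_0n)+\sum_{i>r}(a_im+b_in).$$
This is a sum of $s-r+1\ge k+2$ positive integers, so Theorem \ref{anygenus}(b) applies.
\end{proof}

\section{Genus 1, rank $r$}

From now on $C$ is elliptic, so that $\beta=b$. Recall that $\nu=b+a\mu^-(E)$. By Atiyah's
classification, curves like those used in Theorem \ref{anygenus}(c) now exist on $X$
itself.

\begin{Lem}\label{curve}
Let $a\ge1$ and $k\ge0$. If $\delta(D)\le k+1$, then $X$ contains a smooth elliptic curve
$\Gamma$ with $D\Gamma\le k+1$.
\end{Lem}
\begin{proof}
Write $\mu^-(E)=d_0/r_0$ in lowest terms and take $n_0,m_0$ as in Lemma \ref{farey}. Let
$p:\Gamma\to C$ be as in Lemma \ref{etale}, of degree $n_0$, so that $\Gamma$ is elliptic.
Let $M\in\Pic(\Gamma)$ have degree $m_0$. The stable bundle $p_*M$ is a quotient of a
stable bundle $F$ of rank $r_0$ and degree $d_0$.

The bundle $E$ has a stable quotient of slope $\mu^-(E)$. By Theorem \ref{atiyah} this
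quotient is $F\otimes L$ for some $L\in\Pic^0(C)$. Hence $E$ surjects onto
$p_*M\otimes L=p_*(M\otimes p^*L)$. Lemma \ref{etale} embeds $\Gamma$ in $X$ with
$D\Gamma=am_0+bn_0\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It was noted in section \ref{notation} that (a) implies (b).

Assume (b). Restriction to a line in a fibre gives $a\ge k$. If $\Gamma\subset X$ is a
smooth elliptic curve, then $h^0(D_{|\Gamma})\ge k+1\ge2$, so
$D\Gamma=h^0(D_{|\Gamma})\ge k+1$. Suppose that equality holds and let
$Z\in|D_{|\Gamma}|$. Then $H^0(D_{|\Gamma})\to H^0(D_{|Z})$ is a map between spaces of
dimension $k+1$ with nonzero kernel, so it is not onto. This contradiction proves (c).

Finally (c) implies (d) by Lemma \ref{curve}, and (d) implies (a) by Theorem
\ref{anygenus}(b).
\end{proof}

\begin{Cor}
An ample divisor $D$ on $X$ is globally generated if and only if $\delta(D)\ge2$.
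\end{Cor}
\begin{proof}
Sufficiency is Theorem \ref{anygenus}(b) with $k=0$. If $\delta(D)\le1$, Lemma \ref{curve}
and ampleness give a smooth elliptic curve on which $D$ has degree $1$, hence a base point.
\end{proof}

The criterion can also be written as an exact threshold for $\nu$, independent of the rank.

\begin{Cor}
Let $a\ge1$. For $j=1,2$ let $n_j$ be the least positive integer with
$bn_j\equiv j\pmod a$, and put $n_j=\infty$ if there is none. Then $D$ is very ample if and
only if
$$b+a\mu^-(E)>\max\Bigl\{\frac1{n_1},\frac2{n_2}\Bigr\}.$$
In particular an ample divisor with $\gcd(a,b)\ge3$ is very ample.
\end{Cor}
\begin{proof}
Both conditions imply $\nu>0$, so assume this. By Theorem \ref{main} and Lemma
\ref{period}, $D$ fails to be very ample exactly when $\lambda(n)\le2$ for some $n\ge1$.
Now $\lambda(n)$ is the least integer which is at least $n\nu$ and congruent to $bn$ modulo
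$a$. So $\lambda(n)\le2$ if and only if $bn\equiv j\pmod a$ and $n\nu\le j$ for some
$j\in\{1,2\}$.
\end{proof}

\begin{rem}
The intermediate values of $n$ in Theorem \ref{main} are needed. If $E$ is indecomposable
of rank $5$ and degree $2$ and $D\equiv4T-f$, then $\lambda(1),\dots,\lambda(5)$ are
$3,2,5,4,3$. Only $n=2$ shows that $D$ is not very ample.
\end{rem}

\section{Rank 3}

For $a=1$, in any rank, Theorem \ref{main} says that $D$ is very ample if and only if
$\nu>2$, as was known from \cite{Gu} and \cite{ABB}. For $a\ge2$ the main theorem of
\cite{ABB} is completed as follows.

\begin{Thm}\label{rank3}
Let $E$ have rank $3$ and degree $d$ on an elliptic curve. Let $D\equiv aT+bf$ with
$a\ge2$, and let $\nu=b+a\mu^-(E)$.
\begin{itemize}
\item[(a)] For $E$ indecomposable, $D$ is very ample if and only if
\begin{itemize}
\item[(a1)] $\nu\ge3$, when $d\equiv0\pmod3$;
\item[(a2)] $\nu\ge1$, when $d\equiv1\pmod3$;
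\item[(a3)] $\nu\ge1$ and $(a,\nu)\ne(2,\frac43),(3,1)$, when $d\equiv2\pmod3$.
\end{itemize}
\item[(b)] For $E$ decomposable, $D$ is very ample if and only if
\begin{itemize}
\item[(b1)] $\nu\ge3$, when $\mu^-(E)$ is an integer;
\item[(b2)] $\nu\ge\frac32$, otherwise.
\end{itemize}
\end{itemize}
\end{Thm}
\begin{proof}
Let $\theta$ be the fractional part of $\mu^-(E)$. Indecomposable bundles on $C$ are
semistable, so $\theta$ is the fractional part of $d/3$ in case (a), and
$\theta\in\{0,\frac12\}$ in case (b). By Theorem \ref{main}, $D$ is very ample if and only
if the three integers in the corresponding row below are at least $3$:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
\theta&\lambda(1)&\lambda(2)&\lambda(3)\\ \hline
0&\nu&2\nu&3\nu\\
\frac13&\nu+\frac{2a}3&2\nu+\frac a3&3\nu\\
\frac23&\nu+\frac a3&2\nu+\frac{2a}3&3\nu\\
\frac12&\nu+\frac a2&2\nu&3\nu+\frac a2
\end{array}$$
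The first row gives (a1) and (b1). In the second row $\lambda(3)\ge3$ means $\nu\ge1$, and
then the other two entries exceed $2$. In the fourth row $\lambda(2)\ge3$ means
$\nu\ge\frac32$, and again the other entries exceed $2$. In the third row the conditions
are $\nu\ge1$ and $\nu+\frac a3\ge3$. If only the first holds, the integer $\nu+\frac a3$
equals $2$, which forces $(a,\nu)=(2,\frac43)$ or $(3,1)$.
\end{proof}

Parts (a1) and (b1) are due to \cite{ABB}, as is the observation that the pair
$(2,\frac43)$ must be excluded. In cases (a2), (a3) and (b2) the sufficient conditions
found there are $\nu>1$, $\nu>\frac43$ and $\nu\ge3$ respectively.

\begin{rem}\label{notnormal}
Let $E$ be indecomposable of rank $3$ and degree $1$, and let $D=3\cT$, so that $\nu=1$.
Then $h^0(D)=\deg S^3E=10$, and $D$ embeds $X$ in $\PP^9$ with degree $27$. However
$h^0(2D)=\deg S^6E=56$, while $\dim S^2H^0(D)=55$. So $D$ is very ample but not normally
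generated.
\end{rem}

\end{document}
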